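\documentclass{article}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill\rule{2mm}{2mm}\vskip 5pt}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\runin}[1]{\vspace*{1.5mm}\noindent{\em #1}}

\begin{document}

\title{Optimal Randomized Search on a Line by Byzantine Robots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A team of $n$ unit-speed robots with wireless communication searches an infinite line for a target. Up to $f<n/2$ of them are Byzantine, and the team may stop only when the location of the target is certain. For deterministic algorithms, the optimal competitive ratio is known only for some densities of faults. We determine it for randomized algorithms, as $n\to\infty$, over the whole range of $f$. The algorithms must never be wrong and must meet their ratio with high probability. The adversary fixes the faulty robots in advance and afterwards sees all random choices.

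The optimal ratio takes exactly four values: $1$, $2$, $3$ and $(2+\sqrt{61})/3\approx 3.27$. The transitions occur at $n=3f+\Theta(\sqrt n)$, at $n=2f+\Theta(n^{2/3})$ and at $n=2f+\Theta(\sqrt n)$. In particular, $(2+\sqrt{61})/3$ is the tight bound for a bare majority, $n=2f+1$. Equivalently, these are the best ratios that a deterministic algorithm can achieve for all but a vanishing fraction of the possible sets of faulty robots.
\end{abstract}

\section{Introduction}

In {\em linear search}, a robot starts at the origin of an infinite line and looks for a target whose direction and distance $d$ are unknown. The problem goes back to Bellman~\cite{Bellman} and Beck~\cite{Beck}. One robot needs time $9d$ in the worst case, while two robots that can communicate need only $d$.

Czyzowicz, Georgiou, Kranakis, Krizanc, Narayanan, Opatrny and Shende~\cite{CGK} asked how long the search takes when $f$ out of $n$ robots are {\em Byzantine}. Such a robot may pass the target in silence, or report it where it is not. Reports must then be checked by other robots, which may have to abandon their own side of the line to do so. The problem is solvable exactly when $n\geq 2f+1$. The bounds of~\cite{CGK} match for some densities $f/n$, but they drift apart, to $3d$ and $9d$, as the density approaches $1/2$. The main question left open there is a tight bound for $n=2f+1$.

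In this paper the robots may toss coins, although they still have to be certain of the answer. For large teams we find the optimal competitive ratio for every number of faults, including $n=2f+1$.

\subsection{Motion and communication model}

Apart from randomization, the model is that of~\cite{CGK}.

\runin{Robots and the target.}
The robots have distinct identities, start together at the origin and move at speed at most $1$. The target is at a point $x$ with $d=|x|\geq 1$.

\runin{Claims and faults.}
A robot can {\em claim} that the target is at its current location, and all robots hear the claim at once. A set $F$ of $f$ robots, the {\em fault set}, is controlled by an adversary. The other robots are {\em reliable}: they claim exactly when they are at the target. Faulty robots claim or keep silent as they please. They may behave reliably, so the case of fewer than $f$ faults is included. Messages carry the identity and location of the sender, and a message sent from off the prescribed trajectory can be ignored. We may therefore assume that all robots follow their trajectories.

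\runin{Algorithms and the adversary.}
A deterministic algorithm specifies the positions at time $t$ as a function of the claims made before $t$, and decides when to stop and name a point. It must be {\em safe}: whatever the fault set and its behavior, the point that it names is the target. A randomized algorithm is a probability distribution over safe deterministic algorithms. The adversary chooses $F$ before the coins are tossed. It then sees all the coins, places the target and directs the faulty robots.

\subsection{Preliminaries and notation}

Throughout,
\[
k=n-2f\geq 1
\]
is the margin by which the reliable robots outnumber the faulty ones. Asymptotic statements refer to $n\to\infty$ with $f=f(n)$.

\begin{definition}[Competitive Ratio]
For a deterministic algorithm $\A$ and a fault set $F$, let $\rho(\A,F)$ be the supremum of the stopping time divided by $d$, over all targets and all behaviors of the robots in $F$.
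\end{definition}

The quantity studied in~\cite{CGK} is $\inf_{\A}\max_F\rho(\A,F)$.

\begin{definition}[Optimal Randomized Ratio]
A ratio $\lambda$ is {\em achievable} if there are randomized algorithms with $\max_F\Pr[\rho(\A,F)>\lambda]\to 0$. We write $R$ for the infimum of the achievable ratios.
\end{definition}

A ratio $\lambda$ is achievable if and only if there are {\em deterministic} algorithms with $\rho(\A,F)\leq\lambda$ for a $1-o(1)$ fraction of the fault sets. In one direction, permute the identities uniformly at random. In the other, average over $F$ and fix the coins. In the proofs we accordingly take the algorithm to be deterministic and $F$ to be uniformly random.

We also consider the {\em expected ratio} of a randomized algorithm. This is the supremum of the expected stopping time divided by $d$, over all fault sets, targets and strategies of the faulty robots.

A robot {\em contradicts} a point $y$ if it has been at $y$ without claiming it, or has claimed a point other than $y$.

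\begin{lemma}\label{lm:stop}
It is safe to stop and name $x$ once every point $y\neq x$ is contradicted by at least $f+1$ robots. No safe algorithm stops before at least $f+1$ robots have made a claim.
\end{lemma}
\begin{proof} (Lemma~\ref{lm:stop})
Only faulty robots contradict the target, which gives the first statement. If at most $f$ robots have made claims, they could all be faulty, and the target could be any point not yet visited.
\end{proof}

\subsection{Our results}

\begin{theorem}\label{th:main}
The optimal randomized ratio is
\[
R=\begin{cases}
1 & \text{if } (n-3f)/\sqrt n\to+\infty,\\[2pt]
2 & \text{if } n\leq 3f+O(\sqrt n) \text{ and } k/n^{2/3}\to\infty,\\[2pt]
3 & \text{if } k=O(n^{2/3}) \text{ and } k/\sqrt n\to\infty,\\[2pt]
\lambda^*:=\dfrac{2+\sqrt{61}}{3}=3.2700\ldots & \text{if } k=O(\sqrt n).
\end{cases}
\]
In each case $R$ itself is achievable.
\end{theorem}

The list is complete, in the sense that every sequence $f(n)$ has a subsequence of one of these four kinds. The upper bounds are proved in Section~\ref{sec:ub} and the lower bounds in Section~\ref{sec:lb}. The lower bounds hold even against an adversary that never sees the coins. Table~\ref{t1} compares the theorem with the deterministic bounds of~\cite{CGK}. Randomization strictly helps at every density in $(1/4,1/2)$.

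\begin{table}[htb]
\caption{Competitive ratios for a fixed density $\beta=f/n$ and for $n=2f+1$, as $n\to\infty$. Some of the deterministic upper bounds were later lowered in~\cite{SSZ}.}
\label{t1}
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|c|}
\hline
 & $\beta\leq\frac14$ & $\frac14<\beta<\frac13$ & $\frac13\leq\beta<\frac12$ & $n=2f+1$\\
\hline
Deterministic UB~\cite{CGK} & $1$ & $2$ to $3$ & $3$ to $9$ & $9$\\
\hline
Deterministic LB~\cite{CGK} & $1$ & $2$ & $3$ & $3$\\
\hline
Randomized, tight & $1$ & $1$ & $2$ & $(2+\sqrt{61})/3$\\
\hline
\end{tabular}
\end{center}
\end{table}

In Subsection~\ref{sec:audit} we show that, at the price of a factor $1+\epsilon$, the algorithms can be made to stop for every fault set. This lets us bound the expected ratio as well.

\begin{corollary}\label{cor:exp}
Let $f=\lceil\beta n\rceil$ with $\beta$ fixed. The optimal expected ratio tends to $1$ if $\beta<1/3$, and to $2$ if $1/3\leq\beta<1/2$. For arbitrary $f<n/2$ it is at most $\lambda^*+o(1)$.
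\end{corollary}

These results answer the question of~\cite{CGK} for randomized algorithms and large $n$. We do not determine the deterministic worst-case ratio for $n=2f+1$.

\subsection{Related work}

For a single robot the optimal deterministic ratio is $9$, and randomization lowers the expected ratio to about $4.591$~\cite{BN,BCR,KRT}.

Linear search with crash faults, in which faulty robots never lie, was introduced in~\cite{PODC16}. Kupavskii and Welzl~\cite{KW} proved that the algorithms given there are optimal. Their lower bound also applies to Byzantine faults. For $n=2f+1$ it is about $5.23$ when $f=1$, and it tends to $3$ as $f$ grows. Sun, Sun and Zhang~\cite{SSZ} improved many of the upper bounds of~\cite{CGK}. Czyzowicz, Killick, Kranakis and Stachowiak~\cite{CKKS} obtained the ratio $7.437011$ for three robots with one Byzantine fault. They also proved an asymptotic upper bound of $4+2\sqrt2$ for evacuating $2f+1$ robots with $f$ crash faults. All of these results on faulty robots concern deterministic algorithms and a worst-case fault set.

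Faults that occur at random, such as missed detections or failed turns, are studied in~\cite{BGMP,GGK}. In our setting the behavior of the faulty robots remains adversarial. Randomized algorithms for gathering Byzantine agents appear in~\cite{ADS}. We know of no earlier work on randomized Byzantine linear search.

Several of our ingredients are borrowed. Two search groups with a reserve at the origin, and the exchange of robots between the two sides, both come from~\cite{CGK}. Committees that inherit the honest majority of the whole population are a standard tool in Byzantine agreement; see Bracha~\cite{Bracha}. Our lower bounds use the two-point method and the notion of contiguity, due to Le Cam~\cite{LY}.

\section{Upper Bounds}\label{sec:ub}

\subsection{Principles for the design of algorithms}

\runin{Groups as samples.}
Each algorithm splits the robots into a few groups, whose members move together. We call $F$ {\em good} if every group has roughly its expected share of reliable robots; each proof gives the exact condition. By Hoeffding's inequality for sampling without replacement~\cite{Hoeffding}, the number of reliable robots in a group of size $m$ falls short of its mean by $u$ or more with probability at most $e^{-2u^2/m}$. The same bound holds for the upper tail.

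\runin{Evidence and proof.}
The votes of a group are used only to decide where to go. All algorithms stop by the rule of Lemma~\ref{lm:stop}, so they are safe even when $F$ is not good. For the analysis we let the trajectories continue after the algorithm has stopped.

\runin{Lies count as votes.}
A robot that makes a false claim contradicts every other point without having to travel there. A lie that is large enough to mislead the team therefore also supplies part of the final proof.

\subsection{Algorithms for $k/\sqrt n\to\infty$}

\begin{proposition}\label{pr:one}
If $n-3f\geq 4$, there is an algorithm with $\rho(\A,F)=1$ for all but a fraction $2e^{-(n-3f)^2/(16n)}$ of the fault sets.
\end{proposition}
\begin{proof} (Proposition~\ref{pr:one})
Send $\lfloor n/2\rfloor$ robots in each direction at speed $1$. The expected number of reliable robots in each group is at least $f+(n-3f-1)/2$. Call $F$ good if both groups contain at least $f+(n-3f)/4\geq f+1$ of them. Then $f+1$ robots claim the target at time $d$. Hoeffding's inequality with $u=(n-3f)/8$ bounds the probability that $F$ is not good.
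\end{proof}

\begin{proposition}\label{pr:scouts}
Let $k\geq 2$. For $m=\lfloor k/2\rfloor$ there is an algorithm with $\rho(\A,F)\leq 2$, and for $m=\lfloor n/2\rfloor$ one with $\rho(\A,F)\leq 3$, for all but a fraction $2e^{-mk^2/(8n^2)}$ of the fault sets.
\end{proposition}
\begin{proof} (Proposition~\ref{pr:scouts})
Send $m$ scouts in each direction at speed $1$ and keep the remaining robots at the origin. When more than half of the scouts on one side claim the same point, all robots go there.

The expected number of reliable scouts on each side is $m/2+mk/(2n)$. Call $F$ good if there are at least $m/2+mk/(4n)$ on both sides. Hoeffding's inequality gives the stated probability. If $F$ is good, the robots are called at time $d$, and they are called to the target. All of them arrive by time $3d$. All except the $m$ scouts on the other side arrive by time $2d$. For $m=\lfloor k/2\rfloor$ these include at least $n-f-m\geq f+k/2\geq f+1$ reliable robots.
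\end{proof}

This proves the first three upper bounds of Theorem~\ref{th:main}. The exponent $2/3$ comes from two competing demands on the scouts. For their majority to be trustworthy there must be many more than $(n/k)^2$ of them, but only about $k$ robots can be spared from the final vote.

\subsection{An algorithm for a bare majority}

When $k=O(\sqrt n)$, even half of the team may have a faulty majority. Reliable robots do still form almost half of every large group, and we shall see that this suffices. Let
\[
q=\frac{\sqrt{61}-1}{6}=1.135\ldots,\qquad p=3-2q^2=0.423\ldots .
\]
Since $3q^2+q=5$, we have
\begin{equation}\label{eq:pq}
\lambda^*=1+2q,\qquad 3-p=2q^2,\qquad 2+p=q+q^2 .
\end{equation}

\begin{theorem}\label{th:ub}
If $1\leq k\leq n/200$ and $n$ is large, there is an algorithm with $\rho(\A,F)\leq\lambda^*$ for all but a fraction $e^{-\Omega(n)}$ of the fault sets.
\end{theorem}

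There are six groups: {\em main groups} $M_+,M_-$ of weight $5$, {\em scouts} $S_+,S_-$ of weight $1$, and {\em checkers} $C_+,C_-$ of weight $2$. A group of weight $w$ has $wn/16$ members, up to rounding. A group {\em backs} a point $y$ with $|y|\geq 1$ if, at its first visit to $y$, at least $49\%$ of its members make their first claim there.

\runin{Phase 1.}
Groups $M_+$ and $S_+$ move right at speed $1$, and $C_+$ moves right at speed $p$. The other three groups move left in the same way. The phase ends when the main group and the scouts of one side back the same point. If this happens on both sides at once, choose the right side. Reflect and rescale so that the point is $1$ and the time is $1$.

\runin{Phase 2.}
All movement is now at speed $1$. The default routes are as follows.
\begin{itemize}
\item $S_+$ moves right forever, and $M_+$ moves left forever.
\item $C_+$ goes to $1$, arriving at time $2-p$, and then moves left forever.
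\item $C_-$ goes to $1$, arriving at time $2+p$, and stays there.
\item $M_-$ and $S_-$ go on to $-q$ and then move right forever. They pass $1$ at time $\lambda^*$.
\end{itemize}
Three events change these routes. After (A) or (B), all further events are ignored. Simultaneous events are processed in the order listed.
\begin{itemize}
\item[(A)] At a time $b\in[1,q]$, both $M_-$ and $S_-$ back $-b$. Then $S_-$ moves left forever, while $M_-$ turns at once and moves right forever.
\item[(B)] $S_+$ backs a point $z>1$. Then all robots move right forever.
\item[(C)] At time $2+p$, at least one of $C_+,C_-$ has failed to back $1$. Then $M_-$ and $S_-$ move left forever, unless (B) occurs later.
\end{itemize}

Call $F$ good if the fraction of reliable robots in each group lies in $[0.495,0.505]$. In that case every group backs the target when it first visits it. Moreover, if a group backs two points, then one of them is the target, because $98\%$ of its members have claimed one or the other.

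Let $x$ be the target and let $y\neq x$. We count the robots that contradict $y$ by means of {\em credits}, each worth the weight of the group that earns it.
\begin{itemize}
\item A group earns one credit if it has visited $x$ or $y$. Its reliable members then contradict $y$.
\item A group earns one credit if it has backed a point outside $\{x,y\}$. The members that claimed that point are faulty, and they contradict $y$.
\end{itemize}
A group can earn both credits, and they account for disjoint sets of robots. A group that has backed any point earns at least one.

\begin{lemma}\label{lm:credit}
Let $F$ be good and let $y\neq x$. By time $\lambda^*|x|$, at least one of the following holds.
\begin{enumerate}
\item[(i)] The credits are worth at least $17$ in total.
\item[(ii)] We have $1\in\{x,y\}$, and every group has visited $x$ or $y$. Unless (C) occurs, every group has done so by time $\lambda^*$.
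\end{enumerate}
\end{lemma}
\begin{proof} (Lemma~\ref{lm:credit})
Phase 1 ends at the latest when the target is reached, so $|x|\geq 1$ in the rescaled units.

{\it Case 1: (A) occurs.} Then $x\geq 1$ or $x\leq -b$. The groups $M_\pm$ and $S_\pm$ have each backed a point, which gives credits worth $12$. For (i) it is enough that one main group earns both credits.

By time $\lambda^*$, group $M_-$ has visited $1$ and group $M_+$ has visited $-b$. If $x>0$, then $M_-$ visits $x$ at time $2b+x$. If $x<0$, then $M_+$ visits $x$ at time $2+|x|$. Both times are at most $\lambda^*|x|$.

Suppose that $\{x,y\}\neq\{1,-b\}$. If $x>0$, both credits are earned by $M_-$ when $y\neq -b$, and by $M_+$ when $y=-b$. If $x<0$, both are earned by $M_+$ when $y\neq 1$, and by $M_-$ when $y=1$. If instead $\{x,y\}=\{1,-b\}$, then every group has visited one of the two points by time $2+p$, so (ii) holds.

{\it Case 2: (B) occurs.} Group $S_+$ has backed both $1$ and $z$, so $x\in\{1,z\}$. Turning right delays no first visit to $1$. Hence, unless (C) occurs, every group visits $1$ by time $\lambda^*$.

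If $x=1$, then (C) cannot occur, and (ii) holds. If $x=z$, every group visits $x$ by time $3z$. For $y=1$ this gives (ii). For $y\neq 1$ it gives credits worth $16$, and $M_+$ earns $5$ more for backing $1$.

In the remaining cases neither (A) nor (B) occurs, so $x=1$ or $x<-q$. If $x<-q$, then $2q^2+|x|\leq\lambda^*|x|$. Groups $M_+$ and $C_+$ therefore visit $x$ in time, since they do so at times $2+|x|$ and $3-p+|x|=2q^2+|x|$.

{\it Case 3: no event occurs.} Every group visits $1$ by time $\lambda^*$, so (ii) holds if $1\in\{x,y\}$. Otherwise $x<-q$. The groups $M_+,S_+,C_+,C_-$ have backed $1$, which is worth $10$. The visits of $M_+$ and $C_+$ to $x$ are worth $7$ more.

{\it Case 4: only (C) occurs.} Then $x\neq 1$, so $x<-q$. At time $2+p$ the groups $M_-$ and $S_-$ are at $2+p-2q$. By~\eqref{eq:pq}, they reach $x$ at time $2(2+p)-2q+|x|=2q^2+|x|$. The other four groups have visited $1$, so (ii) holds if $y=1$. If $y\neq 1$, the groups $M_+,S_+,M_-,S_-$ earn credits worth at least $10+1+5+1=17$.
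\end{proof}

\begin{proof} (Theorem~\ref{th:ub})
The overall fraction of reliable robots lies in $[0.5,0.5025]$, so $F$ is good with probability $1-e^{-\Omega(n)}$. Let $F$ be good and $y\neq x$. In alternative (i) of Lemma~\ref{lm:credit}, at least $0.49\cdot 17n/16-O(1)>n/2$ robots contradict $y$. In alternative (ii), all $n-f\geq f+1$ reliable robots do. By Lemma~\ref{lm:stop}, the search stops by time $\lambda^*|x|$.
\end{proof}

\subsection{Algorithms that stop for every fault set}\label{sec:audit}

If $F$ is not good, the algorithms above may run forever. To prevent this, we let small batches of robots take turns re-examining the line. Let $\Delta$ be $(n-3f)/4$ for Proposition~\ref{pr:one}, $mk/(4n)$ for Proposition~\ref{pr:scouts}, and $n/1000$ for Theorem~\ref{th:ub}. In each case of Theorem~\ref{th:main} we have $\Delta\to\infty$.

\begin{proposition}\label{pr:audit}
Let $\epsilon>0$ and let $\Delta$ be large. Each of the algorithms can be modified so that its bound for good fault sets grows by a factor of at most $1+\epsilon$, while $\rho(\A,F)\leq(11+6/\epsilon)^{O(n/\Delta)}$ for every $F$.
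\end{proposition}
\begin{proof} (Proposition~\ref{pr:audit})
Slow all groups down by the factor $1+\epsilon$. Let $\kappa=11+6/\epsilon$ and $w=\lfloor\Delta/20\rfloor$. Divide the robots into $\lceil n/w\rceil$ batches of size at most $w$, which take turns in cyclic order from time $1$ on.

A batch whose turn begins at time $T$ visits $T$ and $-T$ at speed $1$, which it can do by time $5T$. Its members then chase their groups. They are at distance at most $6T$ and gain at rate at least $\epsilon/(1+\epsilon)$, so they are back by time $\kappa T$. The next turn begins at that time. Claims made away from the group count for the stopping rule, but are disregarded when majorities and backing are determined.

For Theorem~\ref{th:ub} we add one rule. If Phase 1 ends at time $t$, the current batch goes straight to the backed point, which it reaches by time $3t$. It begins its turn afresh at time $4t$.

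Every complete turn that begins after time $d$ visits the target. For every $F$, all reliable robots have therefore claimed it by time $4\kappa^{\lceil n/w\rceil+2}d$.

Now let $F$ be good. At most $w$ members are missing from any visit by a group. In Propositions~\ref{pr:one} and~\ref{pr:scouts}, each count loses at most $3w$ and has a margin of at least $\Delta-1$, so the proofs stand. In Theorem~\ref{th:ub}, the reliable members present at any visit still form at least $49\%$ of the group. Hence Lemma~\ref{lm:credit}, with times multiplied by $1+\epsilon$, and the count for alternative (i) are unchanged.

Consider alternative (ii). Suppose first that (C) does not occur. Between times $t$ and $\lambda^*t<4t$ only one batch is away, and it visits the point $1$. So every robot visits $x$ or $y$ in time.

If (C) occurs, then $y=1$, and all but at most $6w$ reliable robots contradict $y$. One group of checkers has failed to back $1$. More than $51\%$ of its members were absent, were silent there, or had already claimed another point, while at most $50.5\%$ are reliable. So at least $n/1600-w-1>6w$ faulty robots contradict $y$, which makes up for the loss.
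\end{proof}

When $\Delta=\Omega(n)$, the modified algorithm has ratio $O_\epsilon(1)$ for every $F$, and $F$ is good with probability $1-o(1)$. This gives the upper bounds of Corollary~\ref{cor:exp}. For its last statement, use Theorem~\ref{th:ub} if $k\leq n/200$ and Proposition~\ref{pr:scouts} otherwise.

\section{Lower Bounds}\label{sec:lb}

In all executions in this section nobody claims before time $1$. The positions of the robots at time $1$ thus depend only on the algorithm.

\begin{proposition}\label{pr:lb2}
If $n\leq 3f+O(\sqrt n)$, then $R\geq 2$. If $n\leq 3f+1$, then every algorithm has expected ratio at least $2$.
\end{proposition}
\begin{proof} (Proposition~\ref{pr:lb2})
Let the faulty robots keep silent. By Lemma~\ref{lm:stop}, $f+1$ reliable robots must then reach the target.

By symmetry, assume that the robots at positive positions at time $1$ all belong to a fixed set of size $\lfloor n/2\rfloor$. No other robot reaches $1$ before time $2$. The number of reliable robots in this set is hypergeometric, with mean at most $f+O(\sqrt n)$ and variance $\Theta(n)$. By the central limit theorem for this distribution, it is at most $f$ with probability bounded away from $0$. This proves the first statement.

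If $n\leq 3f+1$, any two sets of $f+1$ reliable robots intersect. So, for every outcome of the coins, some robot must reach the target both when $x=1$ and when $x=-1$. If its position at time $1$ is $u$, the two stopping times are at least $2-u$ and $2+u$. Their expectations therefore add up to at least $4$.
\end{proof}

This completes the proof of Corollary~\ref{cor:exp}.

For the other two lower bounds, the faulty robots imitate reliable robots that have a different target. They drop the pretence at a moment when many robots have gone too far to return in time. We first set up this experiment and prove three lemmas about it.

\runin{Two camps.}
Fix constants $b\geq 1$ and $1\leq\lambda<1+2b$, and an integer $g=g(n)\geq 0$ with $D:=k+g=o(n)$. Call $F$ {\em fast} if $\rho(\A,F)\leq\lambda$, and assume that a $1-o(1)$ fraction of the fault sets are fast. If the algorithm stops, let the robots remain where they are.

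Give each robot a type $+$, $-$ or $0$. In the {\em reference execution}, robots of type $+$ claim the point $1$ whenever they are there, robots of type $-$ do the same at $-b$, and robots of type $0$ never claim. We use two distributions. Under each, the assignment of types is uniform subject to the following counts.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & type $+$ & type $-$ & type $0$ & target\\
\hline
$\PP_+$ & $n-f$ & $f-g$ & $g$ & $1$\\
\hline
$\PP_-$ & $f-g$ & $n-f$ & $g$ & $-b$\\
\hline
\end{tabular}
\end{center}
In both cases the reference execution is legal. The type with $n-f$ members is the reliable one, and $F$ is uniformly distributed. The execution {\em cut at time $\tau$} is also legal. It agrees with the reference execution up to and including time $\tau$, after which the faulty robots keep silent.

A robot is {\em revealed} when it first visits $1$ or $-b$ in the reference execution. List the robots in this order, breaking ties by identity and putting those never revealed at the end. The types of the first $r$ robots determine which robot comes next, and when and where it is revealed. Consequently, given the first $r$ types, the remaining types are assigned uniformly to the remaining robots. In particular, the types along the list are drawn uniformly without replacement.

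\runin{Stranded robots.}
Fix $\epsilon>0$ with $2\epsilon<1+2b-\lambda$. Fix times $0=\tau_0<\dots<\tau_J<2+b$, independent of $n$ and $g$, with gaps at most $\epsilon$. Let $U_j$ and $W_j$ be the sets of robots that have visited $1$ and $-b$, respectively, by time $\tau_j$ in the reference execution. Let $V_j=U_j\cup W_j$. Visiting both points takes time at least $2+b$, so $U_J\cap W_J=\emptyset$.

Writing $\xi_i(t)$ for the position of robot $i$, put
\[
Z_j=\{i\notin U_j:\ \tau_j+|\xi_i(\tau_j)-1|>\lambda\},\qquad
Y_j=\{i\notin W_j:\ \tau_j+|\xi_i(\tau_j)+b|>\lambda b\}.
\]
These robots are stranded: whatever happens after $\tau_j$, those in $Z_j$ do not visit $1$ by time $\lambda$, and those in $Y_j$ do not visit $-b$ by time $\lambda b$.

For any point $a$, the function $t+|\xi_i(t)-a|$ is nondecreasing and grows at rate at most $2$. For $a=1$ its value at a visit to $-b$ is at least $1+2b$. Hence
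\begin{equation}\label{eq:WZ}
W_j\subseteq Z_j \quad (j\leq J),\qquad W_{j+1}\subseteq Z_j\quad (j<J).
\end{equation}

Let $\mu=\max\{k,\sqrt n\}$ and $L=4^{J+1}$. In the next three lemmas $c\in(0,1)$ is any constant. The first lemma says that a fast algorithm sends few robots towards a false claim.

\begin{lemma}\label{lm:strand}
With $\PP_+$-probability $1-o(1)$, we have $|Z_j|\leq L\mu$ for every $j$ such that $|V_j|\leq(1-c)n$.
\end{lemma}
\begin{proof} (Lemma~\ref{lm:strand})
Suppose that $F$ is fast, and cut the execution at $\tau_j$. By Lemma~\ref{lm:stop}, at least $f+1$ robots claim by time $\lambda$. The faulty ones among them belong to $W_j$, and the reliable ones lie outside $Z_j$. Since there are $f+k$ reliable robots, $Z_j$ contains fewer than $k+|W_j|$ of them.

By Hoeffding's inequality and a union bound, with probability $1-o(1)$ every final segment of the list of length at least $cn$ is at least $45\%$ reliable. The set $Z_j\setminus W_j$ consists of robots not yet revealed, and it is determined by the types of those already revealed. Apply Hoeffding's inequality conditionally on these types. With probability $1-o(1)$, for each $j$ with $|V_j|\leq(1-c)n$, either this set has fewer than $\sqrt n$ members or at least a third of them are reliable.

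In both cases $|Z_j\setminus W_j|\leq 3(\mu+|W_j|)$, and so $|Z_j|\leq 3\mu+4|W_j|$. Since $W_0$ is empty, induction and~\eqref{eq:WZ} give $|Z_j|\leq(4^{j+1}-1)\mu$.
\end{proof}

The second lemma says that the algorithm must be just as cautious when the claim is true, because it cannot tell the difference with confidence.

\begin{lemma}\label{lm:contig}
Let $h\leq(1-c)n$ and $hD^2=O(n^2)$. If an event $E$ is determined by the first $h$ types on the list and $\PP_+(E)\to 0$, then $\PP_-(E)\to 0$.
\end{lemma}
\begin{proof} (Lemma~\ref{lm:contig})
Let $v=f-g$, so that $n-f=v+D$ and $v=n/2-o(n)$. Consider a word of $h$ types with $s$ pluses and $t$ minuses. The ratio of its probabilities under $\PP_-$ and $\PP_+$ is
\[
\frac{(v)_s\,(v+D)_t}{(v+D)_s\,(v)_t},
\]
where $(v)_s=v(v-1)\cdots(v-s+1)$. Under $\PP_-$ we always have $s\leq v$. The mean of $t$ is at most $(1-c)n/2+o(n)$, so $t\leq v-cn/4$ with probability $1-o(1)$. For such words the ratio is at most $1$ if $t\leq s$. If $t>s$ it equals
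\[
\prod_{r=s}^{t-1}\Bigl(1+\frac{D}{v-r}\Bigr)\leq\exp\Bigl(\frac{4D(t-s)}{cn}\Bigr).
\]
Under $\PP_-$, the difference $t-s$ has mean $hD/n$ and variance at most $h$. The mean of $D|t-s|/n$ is therefore at most $hD^2/n^2+D\sqrt h/n=O(1)$. By Markov's inequality, for every constant $B>0$,
\[
\PP_-(E)\leq e^{4B/c}\,\PP_+(E)+O(1/B)+o(1).
\]
Let $n\to\infty$ and then $B\to\infty$.
\end{proof}

The third lemma says that the algorithm cannot select a noticeably biased set of robots.

\begin{lemma}\label{lm:sample}
Under either distribution, read the types along the list up to a stopping time $\sigma\leq h=\lfloor(1-c)n\rfloor$. Form a set $X$ as follows. Decide whether to include each of the first $\sigma$ robots before reading its type. After stopping, add any set of the remaining robots, chosen on the basis of the types read. If a given type has overall density $\pi$ and occurs $N$ times in $X$, then $\EE\bigl|N-\pi|X|\bigr|\leq 2\sqrt{n/c}$.
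\end{lemma}
\begin{proof} (Lemma~\ref{lm:sample})
Let $\pi_r$ be the density of the type among the robots that remain after $r$ readings. This is a martingale, and the variance of $\pi_h$ is at most $1/(4cn)$. Doob's $L^2$ inequality gives $\EE\max_{r\leq h}|\pi_r-\pi|\leq 1/\sqrt{cn}$.

Write $N$ as a sum of indicators over $X$. Subtract $\pi_{r-1}$ from the indicator of the $r$th robot if $r\leq\sigma$, and subtract $\pi_\sigma$ from each of the others. Treating the unread robots as a single last step, we obtain a sum of martingale differences whose second moment is at most $n/4$. It differs from $N-\pi|X|$ by at most $n\max_{r\leq h}|\pi_r-\pi|$. The expectation in question is thus at most $\sqrt n/2+\sqrt{n/c}$.
\end{proof}

\begin{theorem}\label{th:lb3}
If $k=O(n^{2/3})$, then $R\geq 3$.
\end{theorem}
\begin{proof} (Theorem~\ref{th:lb3})
Suppose that some $\lambda<3$ is achievable. Take $b=1$, $g=0$, $\tau_J=\lambda$, $c=1/2$ and $h=\lceil 2L\mu\rceil=O(n^{2/3})$. Then $hD^2=O(n^2)$.

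Consider the event that $|V_j|\leq h$ and $|Z_j|>L\mu$ for some $j$. It is determined by the first $h$ types. By Lemmas~\ref{lm:strand} and~\ref{lm:contig}, it has $\PP_-$-probability $o(1)$. By the mirror image of Lemma~\ref{lm:strand}, the same holds with $Y_j$ in place of $Z_j$.

By~\eqref{eq:WZ} and its mirror image, $V_{j+1}\subseteq Z_j\cup Y_j$. Induction on $j$ now shows that $|V_J|\leq h\leq f$ with $\PP_-$-probability $1-o(1)$. Only revealed robots make claims, so by Lemma~\ref{lm:stop} the algorithm has not stopped by time $\lambda$. This contradicts the assumption that $F$ is fast with probability $1-o(1)$.
\end{proof}

With a ratio above $3$, a robot that is far enough to the right at time $1$ can vote at both points. The last proof shows that there are not enough such robots to make up for those that vote at neither.

\begin{theorem}\label{th:lbstar}
If $k=O(\sqrt n)$, then $R\geq\lambda^*$.
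\end{theorem}
\begin{proof} (Theorem~\ref{th:lbstar})
Suppose that some $\lambda<\lambda^*=1+2q$ is achievable. Take $b=q$, $\tau_J=2+p-\epsilon$ and $c=1/(12J)$. We choose $g=\Theta(\sqrt n)$ below. Let
\[
P=\{i:\xi_i(1)\geq p\},\qquad Q=\{i:\xi_i(1)\leq -p\}.
\]
After reflecting the algorithm if necessary, we may assume that $|P|\leq|Q|$. Let $N_j=Y_j\setminus V_j$. These robots have visited neither point and can no longer reach $-q$ in time.

{\it Step 1: geometry.} We need three facts.
\begin{enumerate}
\item[(G1)] $U_j\setminus P\subseteq Y_j$, and $U_{j+1}\setminus P\subseteq Y_j$ for $j<J$. Indeed, a robot outside $P$ reaches $1$ only after time $2-p$. At that moment $t+|\xi_i(t)+q|$ exceeds $3-p+q=\lambda^*q$. From $\epsilon$ time units earlier onwards, it exceeds $\lambda^*q-2\epsilon>\lambda q$.
\item[(G2)] $Q\cap U_J=\emptyset$, because a robot in $Q$ cannot reach $1$ before time $2+p$.
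\item[(G3)] Every robot outside $U_J$ belongs to $Z_J\cup N_J$. For robots in $W_J$ this follows from~\eqref{eq:WZ}. For the others, the two quantities that define $Z_J$ and $Y_J$ add up to at least
\[
2\tau_J+1+q=\lambda^*(1+q)-2\epsilon>\lambda+\lambda q,
\]
where we used~\eqref{eq:pq}.
\end{enumerate}

{\it Step 2: counting claims.} From now on we work under $\PP_-$. Suppose that $F$ is fast, and cut the execution at $\tau_j$. The only faulty robots that claim are the members of $U_j$ of type $+$. By (G1), no reliable member of $X_j=N_j\cup(U_j\setminus P)$ claims by time $\lambda q$. Since $f+1$ robots must claim by then,
\begin{equation}\label{eq:count}
\#\{\text{type $-$ in }X_j\}<k+\#\{\text{type $+$ in }U_j\}.
\end{equation}

Type $-$ has density at least $1/2$, and type $+$ has density at most $1/2-g/n$. Let $h=\lfloor(1-c)n\rfloor$. When $|V_j|\leq h$, both $U_j$ and $X_j$ arise by selection as in Lemma~\ref{lm:sample}, with $\sigma=\min\{|V_j|,h\}$. By that lemma and Markov's inequality, with probability at least $1/2$ all $2(J+1)$ sampling errors are at most $8(J+1)\sqrt{n/c}$.

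Substitute these estimates into~\eqref{eq:count}, and use $|X_j|=|N_j|+|U_j|-|U_j\cap P|$. For every $j$ with $|V_j|\leq h$ we obtain
\begin{equation}\label{eq:key}
|N_j|+\frac{2g}{n}|U_j|\leq|U_j\cap P|+K\sqrt n,
\end{equation}
where the constant $K$ does not depend on $g$. Enlarge $K$ so that $L\mu\leq K\sqrt n$, and now set $g=\lceil 4K\sqrt n\,\rceil$.

With this choice $D=O(\sqrt n)$. The event in Lemma~\ref{lm:strand} is determined by the first $h$ types, so Lemma~\ref{lm:contig} applies to its complement. Hence, with $\PP_-$-probability $1-o(1)$, every $j$ with $|V_j|\leq h$ satisfies
\begin{equation}\label{eq:Z}
|Z_j|\leq K\sqrt n .
\end{equation}
For large $n$ there is therefore an assignment of types for which both~\eqref{eq:key} and~\eqref{eq:Z} hold whenever $|V_j|\leq h$. Fix such an assignment.

{\it Step 3: $|V_j|\leq h$ for all $j$.} We use induction, starting from $V_0=\emptyset$. If $|P|\geq 2cn$, then $|Q|\geq 2cn$. By (G2), \eqref{eq:WZ} and~\eqref{eq:Z},
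\[
|V_{j+1}|\leq n-|Q|+|Z_j|\leq(1-c)n .
\]
If $|P|<2cn$, then~\eqref{eq:key} gives $|N_j|\leq 3cn$. By (G1) and~\eqref{eq:WZ}, we have $V_{j+1}\subseteq V_j\cup N_j\cup P\cup Z_j$. Each step thus adds at most $6cn$ robots, and $|V_{j+1}|\leq 6Jcn=n/2$.

{\it Step 4: the contradiction.} By Step 3 we may use~\eqref{eq:key} and~\eqref{eq:Z} for $j=J$. Together with (G3) they give
\[
\bigl(n-|U_J|\bigr)-|U_J\cap P|+\frac{2g}{n}|U_J|\leq 2K\sqrt n .
\]
If $|U_J|\leq n/3$, the left side is at least $n/3$. Otherwise we use $n-|U_J|\geq|Q|\geq|P|$, which follows from (G2), and find that the left side is at least $2g/3>2K\sqrt n$. Both are impossible for large $n$.
\end{proof}

Theorem~\ref{th:main} follows from Propositions~\ref{pr:one}, \ref{pr:scouts} and~\ref{pr:lb2}, Theorems~\ref{th:ub}, \ref{th:lb3} and~\ref{th:lbstar}, and the trivial bound $R\geq 1$.

For each assignment of types, the proofs need the algorithm to be on time in only a bounded number of executions, mirror images included. In these executions the target and the rules followed by the faulty robots are fixed in advance. By a union bound, the lower bounds therefore also hold for algorithms that are only required to be on time with probability $1-o(1)$ against each adversary that does not see the coins.

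\section{Discussion}

We have determined the optimal ratio of randomized Byzantine linear search for large teams. For every fixed density of faults below $1/2$, time $2d$ suffices, and a bare majority needs time $\lambda^*d$. Some of the method extends beyond the line. On a star with a fixed number $r$ of rays, the algorithm of Proposition~\ref{pr:scouts} with $\lfloor k/(2r)\rfloor$ scouts per ray still has ratio $2$ for every fixed $\beta<1/2$. Deterministic algorithms need ratio $\Omega(\beta r)$ there, even for crash faults~\cite{KW}.

Three questions remain. The first is the deterministic worst-case ratio for $n=2f+1$. By Theorem~\ref{th:ub}, a single algorithm has ratio $\lambda^*$ on all but an exponentially small fraction of the fault sets, so a larger lower bound has to exploit such rare sets. The second is the optimal expected ratio for $n=2f+1$, which our results place between $2$ and $\lambda^*+o(1)$. The third is the constant that replaces $\lambda^*$ on three or more rays.

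\begin{thebibliography}{99}

\bibitem{ADS} J.~Augustine, A.~Datar, and N.~Shadagopan. Randomized Byzantine gathering in rings. In {\em OPODIS 2022}, LIPIcs 253, article 13.

\bibitem{BCR} R.~Baeza-Yates, J.~Culberson, and G.~Rawlins. Searching in the plane. {\em Information and Computation}, 106(2):234--252, 1993.

\bibitem{Beck} A.~Beck. On the linear search problem. {\em Israel Journal of Mathematics}, 2:221--228, 1964.

\bibitem{BN} A.~Beck and D.~J. Newman. Yet more on the linear search problem. {\em Israel Journal of Mathematics}, 8:419--429, 1970.

\bibitem{Bellman} R.~Bellman. An optimal search. {\em SIAM Review}, 5(3):274, 1963.

\bibitem{BGMP} A.~Bonato, K.~Georgiou, C.~MacRury, and P.~Pra{\l}at. Probabilistically faulty searching on a half-line. arXiv:2002.07797, 2020.

\bibitem{Bracha} G.~Bracha. An $O(\log n)$ expected rounds randomized Byzantine generals protocol. {\em Journal of the ACM}, 34(4):910--920, 1987.

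\bibitem{CGK} J.~Czyzowicz, K.~Georgiou, E.~Kranakis, D.~Krizanc, L.~Narayanan, J.~Opatrny, and S.~Shende. Search on a line by Byzantine robots. In {\em ISAAC 2016}. Full version: arXiv:1611.08209.

\bibitem{CKKS} J.~Czyzowicz, R.~Killick, E.~Kranakis, and G.~Stachowiak. Search and evacuation with a near majority of faulty agents. In {\em ACDA 2021}. Full version: arXiv:2605.08355.

\bibitem{PODC16} J.~Czyzowicz, E.~Kranakis, D.~Krizanc, L.~Narayanan, and J.~Opatrny. Search on a line with faulty robots. In {\em PODC 2016}.

\bibitem{GGK} K.~Georgiou, N.~Giachoudis, and E.~Kranakis. Overcoming probabilistic faults in disoriented linear search. arXiv:2303.15608, 2023.

\bibitem{Hoeffding} W.~Hoeffding. Probability inequalities for sums of bounded random variables. {\em Journal of the American Statistical Association}, 58:13--30, 1963.

\bibitem{KRT} M.-Y. Kao, J.~H. Reif, and S.~R. Tate. Searching in an unknown environment: an optimal randomized algorithm for the cow-path problem. {\em Information and Computation}, 131(1):63--79, 1996.

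\bibitem{KW} A.~Kupavskii and E.~Welzl. Lower bounds for searching robots, some faulty. In {\em PODC 2018}. arXiv:1707.05077.

\bibitem{LY} L.~Le~Cam and G.~L. Yang. {\em Asymptotics in Statistics: Some Basic Concepts}. Springer, second edition, 2000.

\bibitem{SSZ} X.~Sun, Y.~Sun, and J.~Zhang. Better upper bounds for searching on a line with Byzantine robots. In {\em Complexity and Approximation}, LNCS 12000. Springer, 2020.

\end{thebibliography}

\end{document}
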